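# Regular reduced powers at regular cardinals: the two conjectures of Kennedy, Shelah and Väänänen

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite square principle $\square^{\rm fin}_{\lambda,D}$ governs Chang and Keisler's problem on isomorphism of regular ultrapowers. It was known to fail consistently only at singular $\lambda$. We prove both conjectures of Kennedy, Shelah and Väänänen about regular $\lambda$. The principle can fail for a regular filter on any prescribed uncountable regular cardinal, including $\aleph_1$, and this failure is equiconsistent with a Mahlo cardinal. In ZFC, an ultrafilter counterexample on $\aleph_1$ must have the conjectured selection property. We also show that at a measurable $\lambda$, Chang and Keisler's problem has a positive answer if and only if $2^\lambda=\lambda^+$.

## 1. Introduction

All filters are proper. A filter on a set of size $\lambda$ is *regular* if it contains sets $X_k$ ($k<\lambda$) such that each point belongs to $X_k$ for only finitely many $k$. Problem 18 of Chang and Keisler [1] asks whether the following holds.

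> **CK$(\lambda)$.** If $D$ is a regular ultrafilter on $\lambda$, and $M\equiv N$ have size at most $\lambda$ in a language of size at most $\lambda$, then $M^\lambda/D\cong N^\lambda/D$.

Kennedy and Shelah [5, 6] studied this problem, and its version for filters and for models of size $\lambda^+$, through a combinatorial principle.

**Definition.** Let $D$ be a filter on $I$ and let $\gamma$ be an ordinal. A *$D$-system on $\gamma$* is a family of finite sets $v^\xi_\beta\subseteq\beta$ ($\xi\in I$, $\beta<\gamma$) satisfying:

* *coherence:* if $\alpha\in v^\xi_\beta$, then $v^\xi_\alpha=v^\xi_\beta\cap\alpha$;
* *covering:* if $\alpha<\beta<\gamma$, then $\{\xi:\alpha\in v^\xi_\beta\}\in D$.

The system is *bounded* if $\sup_\beta|v^\xi_\beta|<\omega$ for each $\xi$. For $|I|=\lambda$, the principle $\square^{\rm fin}_{\lambda,D}$ says that there is a bounded $D$-system on $\lambda^+$.

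### Previous results

**(K1)** Let $D$ be a regular filter on $\lambda$ satisfying $\square^{\rm fin}_{\lambda,D}$, and consider languages of size at most $\lambda$. Kennedy and Shelah [5] proved that if $2^\lambda=\lambda^+$, then elementarily equivalent models of size at most $\lambda^+$ have isomorphic reduced powers by $D$. If $D$ is an ultrafilter, its ultrapowers are $\lambda^{++}$-universal, whatever the value of $2^\lambda$.

**(K2)** The principle holds for every regular filter on $\lambda$ under the transfer principle $(\aleph_1,\aleph_0)\to(\lambda^+,\lambda)$, and hence whenever $\lambda^{<\lambda}=\lambda$ [5]. Transfer can fail at $\aleph_1$ [10]. However, the converse implication was known only for singular strong limit $\lambda$.

**(K3)** Relative to supercompact cardinals, the principle can fail for a regular filter on $\aleph_\omega$ [6]. It fails for some regular ultrafilters on many singular cardinals above a strongly compact cardinal [7].

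**(K4)** A filter $D$ on a regular $\lambda>\omega$ is *doubly regular* if there are disjoint sets $I_i\subseteq\lambda$ ($i<\lambda$) of size $\lambda$, carrying regular filters $D_i$, such that $A\in D$ whenever $A\cap I_i\in D_i$ for all sufficiently large $i$. Kennedy, Shelah and Väänänen [8] proved $\square^{\rm fin}_{\lambda,D}$ in ZFC under the stronger hypothesis in which "all sufficiently large $i$" is replaced by "a club of $i$".

The paper [8, §6] ends with two conjectures.

> **Conjecture 1.** Consistently, $\square^{\rm fin}_{\lambda,D}$ fails for some regular $\lambda>\omega$ and some regular filter $D$ generated by $\lambda$ sets.
>
> **Conjecture 2.** Suppose $D$ is a regular ultrafilter on $\aleph_1$ and $\square^{\rm fin}_{\aleph_1,D}$ fails. Then for every increasing continuous sequence $\langle\alpha_i:i<\omega_1\rangle$ of countable ordinals, some $A\in D$ meets every interval $[\alpha_i,\alpha_{i+1})$ in a finite set.

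### New results

**Theorem A.** *Let $\lambda$ be regular and uncountable.*

1. *If $\kappa>\lambda$ is Mahlo, there is a forcing extension preserving cardinals and cofinalities $\le\lambda$ in which $\kappa=\lambda^+=2^\lambda$ and the following holds. For every filter $D$ on $\lambda$ generated by at most $\lambda$ sets, there is no $D$-system on $\lambda^+$, bounded or not. Moreover, there are $M\equiv N$ of size $\lambda^+$, in a finite language, such that $M^\lambda/D\not\cong N^\lambda/D$ for all these $D$.*
2. *Jensen's $\square_\lambda$ implies $\square^{\rm fin}_{\lambda,D}$ for every regular filter $D$ on $\lambda$, with no assumption on cardinal arithmetic.*

The sets $\{s:k\in s\}$, for $k<\lambda$, generate a regular filter on $[\lambda]^{<\omega}$. So part (1) proves Conjecture 1. By Jensen [4], if $\square_\lambda$ fails then $\lambda^+$ is Mahlo in $L$. Hence **the failure of $\square^{\rm fin}_{\lambda,D}$ for a regular filter on an uncountable regular cardinal is equiconsistent with a Mahlo cardinal.**

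**Theorem B (ZFC).**

1. *Every doubly regular filter on an uncountable regular $\lambda$ satisfies $\square^{\rm fin}_{\lambda,D}$.*
2. *Let $D$ be a uniform ultrafilter on $\omega_1$ for which $\square^{\rm fin}_{\aleph_1,D}$ fails. For every family of disjoint countable subsets of $\omega_1$, some $A\in D$ meets each member of the family in a finite set.*

Regular ultrafilters are uniform, so part (2) proves Conjecture 2.

**Theorem C.** *Let $\lambda$ be measurable, or regular and above a strongly compact cardinal. If $2^\lambda>\lambda^+$, then $\mathrm{CK}(\lambda)$ fails. If also $\lambda^{<\lambda}=\lambda$, and in particular if $\lambda$ is measurable, then*
$$\mathrm{CK}(\lambda)\iff 2^\lambda=\lambda^+ .$$

For comparison, Shelah [11] forced the failure of $\mathrm{CK}(\omega)$. Golshani and Shelah [2] showed, using dense linear orders of size at most $\aleph_2$, that Keisler's isomorphism theorem for models of size at most $2^{\aleph_0}$ is equivalent to CH. Theorem C uses models no larger than the index set.

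Theorem A(1), like Conjecture 1, concerns filters. I do not decide whether $\square^{\rm fin}_{\lambda,D}$ can fail for a regular *ultra*filter on a regular cardinal.

### Method

Theorem C uses an idea of Malliaris and Shelah [9, §§6, 8, 9]. They build a regular ultrafilter as a product of a regular factor and a complete factor. The first supplies regularity. The second controls configurations longer than its own index set $\kappa$, which they analyse using filtrations of the ordinals below $\kappa^+$.

Theorem B has a similar division of labour, with the co-bounded filter on $\lambda$ as the complete factor. Theorem A(2) uses the filtrations of Section 2 to obtain uniform finite bounds. Theorem C uses the product of [9] with the factors in the opposite order. Theorem A(1) shows that the product hypothesis in Theorem B cannot be dropped. It needs a further ingredient, Mitchell's forcing [10].

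In Sections 2–5, $\lambda$ is regular and uncountable.

## 2. Coherent filtrations

We need filtrations like those of [9, §8], but with exact coherence. Their existence is known from Todorcevic's function $\rho$ [13]. We give a construction because Section 4 uses its form.

Fix sets $c_\beta\subseteq\beta$ for $\beta<\lambda^+$ as follows: $c_0=\emptyset$, $c_{\beta+1}=\{\beta\}$, and for limit $\beta$, $c_\beta$ is a club in $\beta$ of order type at most $\lambda$.

For each $i<\lambda$, define $u^i_\beta\subseteq\beta$ by recursion on $\beta$. Call a set $c$ *$i$-linked* if $\operatorname{otp}(c)\le i$ and $\gamma\in u^i_{\gamma'}$ for all $\gamma<\gamma'$ in $c$. Put
$$c^i_\beta=\{\gamma\in c_\beta: c_\beta\cap(\gamma+1)\text{ is $i$-linked}\},\qquad
u^i_\beta=\bigcup_{\gamma\in c^i_\beta}\bigl(u^i_\gamma\cup\{\gamma\}\bigr).$$

**Lemma 2.1.** *For all $\beta<\lambda^+$ and $i<\lambda$:*

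* (a) $|u^i_\beta|<\lambda$;
* (b) *the sets $u^i_\beta$ increase with $i$, and their union is $\beta$;*
* (c) *if $\alpha\in u^i_\beta$, then $u^i_\alpha=u^i_\beta\cap\alpha$.*

*Proof.* We use induction on $\beta$. The set $c^i_\beta$ is an initial segment of $c_\beta$ of order type at most $i$. So (a) follows from the regularity of $\lambda$.

By (b) below $\beta$, an $i$-linked subset of $\beta$ is $i'$-linked for all $i'\ge i$. By regularity, every subset of $\beta$ of size less than $\lambda$ is $i$-linked for some $i$. Thus the sets $c^i_\beta$ increase with union $c_\beta$, which gives (b).

For (c), let $\gamma<\gamma'$ be in $c^i_\beta$. Then $\gamma\in u^i_{\gamma'}$, so $u^i_\gamma=u^i_{\gamma'}\cap\gamma$ by induction. It follows that $u^i_\beta\cap\gamma=u^i_\gamma$ for every $\gamma\in c^i_\beta$. Any other $\alpha\in u^i_\beta$ belongs to $u^i_\gamma$ for such a $\gamma$, and then $u^i_\alpha=u^i_\gamma\cap\alpha=u^i_\beta\cap\alpha$. ∎

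Put $r_i(\beta)=\operatorname{otp}(u^i_\beta)<\lambda$. By (c), $r_i$ maps $u^i_\beta$ increasingly onto $r_i(\beta)$.

For $c\subseteq\lambda^+$ of size less than $\lambda$, let $\iota(c)$ be the least $i$ such that $c$ is $i$-linked. By construction,
$$\gamma\in c_\beta\ \text{ and }\ i=\iota\bigl(c_\beta\cap(\gamma+1)\bigr)\quad\Longrightarrow\quad\gamma\in u^i_\beta. \tag{2.1}$$

## 3. Products: proof of Theorem B

**Proposition 3.1.** *Let $D$ be a filter on $I$. Let $I_i\subseteq I$ ($i<\lambda$) be disjoint, and let $D_i$ be a filter on $I_i$. Suppose that:*

* *for each $i$ there is a bounded $D_i$-system on $\lambda$;*
* *$A\in D$ whenever $A\cap I_i\in D_i$ for all sufficiently large $i$.*

*Then there is a bounded $D$-system on $\lambda^+$.*

*Proof.* Let $\langle w^\xi_\eta:\xi\in I_i,\ \eta<\lambda\rangle$ be a bounded $D_i$-system. For $\xi\in I_i$ and $\beta<\lambda^+$, put
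$$v^\xi_\beta=\{\alpha\in u^i_\beta: r_i(\alpha)\in w^\xi_{r_i(\beta)}\}.$$
For $\xi\notin\bigcup_iI_i$, put $v^\xi_\beta=\emptyset$. For $\xi\in I_i$ we have $|v^\xi_\beta|=|w^\xi_{r_i(\beta)}|$, so the family is bounded.

If $\xi\in I_i$ and $\alpha\in v^\xi_\beta$, then
$$u^i_\alpha=u^i_\beta\cap\alpha,\qquad w^\xi_{r_i(\alpha)}=w^\xi_{r_i(\beta)}\cap r_i(\alpha).$$
Hence $v^\xi_\alpha=v^\xi_\beta\cap\alpha$.

Finally, let $\alpha<\beta$. For all sufficiently large $i$ we have $\alpha\in u^i_\beta$, and so $r_i(\alpha)<r_i(\beta)$. For these $i$,
$$\{\xi\in I_i:\alpha\in v^\xi_\beta\}=\{\xi\in I_i:r_i(\alpha)\in w^\xi_{r_i(\beta)}\}\in D_i .$$
This gives covering. ∎

**Proof of Theorem B(1).** If $\langle X_k:k<\lambda\rangle$ witnesses that $D_i$ is regular, then $w^\xi_\eta=\{k<\eta:\xi\in X_k\}$ is a bounded $D_i$-system on $\lambda$. Apply Proposition 3.1. ∎

The next lemma is an instance of (K2) with $\lambda=\omega$. We include a short proof.

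**Lemma 3.2.** *The cofinite filter on $\omega$ has a bounded system on $\omega_1$.*

*Proof.* We define $w^n_\beta$ by recursion on $\beta$. We maintain coherence, covering, $|w^n_\beta|\le n$, and $\lim_n(n-|w^n_\beta|)=\infty$.

Let $w^n_0=\emptyset$. Let $w^n_{\beta+1}=w^n_\beta\cup\{\beta\}$ if $|w^n_\beta|<n$, and $w^n_{\beta+1}=\emptyset$ otherwise.

For limit $\beta$, take an increasing cofinal sequence $\langle\beta_k:k<\omega\rangle$. Choose $n_0<n_1<\cdots$ such that, for all $n\ge n_k$,
$$\{\beta_l:l<k\}\subseteq w^n_{\beta_k}\quad\text{and}\quad n-|w^n_{\beta_k}|\ge k .$$
Put $w^n_\beta=w^n_{\beta_k}$ for $n_k\le n<n_{k+1}$, and $w^n_\beta=\emptyset$ for $n<n_0$. Coherence and the size requirements are immediate. For $n\ge n_{l+1}$ we have $w^n_{\beta_l}\subseteq w^n_\beta$, which gives covering. ∎

**Proof of Theorem B(2).** Finite members of the family impose no condition, so discard them. If only countably many members remain, let $A$ be the complement of their union. Otherwise list them as $I_i$ ($i<\omega_1$), and let $D_i$ be the cofinite filter on $I_i$.

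Suppose that no set in $D$ meets every $I_i$ finitely. Let $B\subseteq\omega_1$ satisfy $B\cap I_i\in D_i$ for all $i\ge i_0$. The complement of $B\cup\bigcup_{i<i_0}I_i$ meets every $I_i$ finitely, so it is not in $D$. The countable set $\bigcup_{i<i_0}I_i$ is not in $D$ either. Hence $B\in D$.

Proposition 3.1 and Lemma 3.2 now give $\square^{\rm fin}_{\aleph_1,D}$, a contradiction. ∎

## 4. Square implies finite square: proof of Theorem A(2)

Assume $\square_\lambda$. Choose the sets $c_\beta$ of Section 2 so that $c_\gamma=c_\beta\cap\gamma$ whenever $\gamma<\beta$ is a limit point of $c_\beta$.

We use this coherence to pass limit stages, in the spirit of Ishiu and Yoshinobu [3]. The uniform bound comes from the next lemma.

For $s\in[\lambda]^{<\omega}$, write $\alpha\to_s\beta$ if there is $i\in s$ such that $\alpha\in u^i_\beta$ and $r_i(\alpha)\in s$.

**Lemma 4.1.** *Every path $\alpha_0\to_s\alpha_1\to_s\cdots\to_s\alpha_m$ has at most $(|s|+1)^{|s|}$ vertices.*

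*Proof.* Label each edge by a witness $i\in s$. We show by induction on $k$ that a path using at most $k$ labels has at most $(|s|+1)^k$ vertices. This is clear for a path with no edges.

Otherwise let $i$ be the largest label used. By Lemma 2.1(b), $\alpha_l\in u^i_{\alpha_{l+1}}$ for every $l<m$. So $r_i$ strictly increases along the whole path. An edge labelled $i$ starts at a vertex whose $r_i$-value lies in $s$, so there are at most $|s|$ such edges. Deleting them leaves at most $|s|+1$ paths, each using at most $k-1$ labels. ∎

**The construction.** Fix $s$. We define $v^s_\beta$ by recursion on $\beta$, writing $\bar v^s_\gamma=v^s_\gamma\cup\{\gamma\}$.

Call $\gamma\in c_\beta$ a *candidate* if, for $i=\iota(c_\beta\cap(\gamma+1))$, all three ordinals
$$\operatorname{otp}(c_\beta\cap\gamma),\qquad i,\qquad r_i(\gamma)$$
belong to $s$. There are finitely many candidates. By (2.1), each satisfies $\gamma\to_s\beta$. Whether $\gamma$ is a candidate depends only on $s$ and $c_\beta\cap(\gamma+1)$.

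Start with $t=\emptyset$ and scan the candidates in increasing order. On reaching $\gamma$, if $t\subseteq\bar v^s_\gamma$, *accept* $\gamma$ and replace $t$ by $\bar v^s_\gamma$. Otherwise leave $t$ unchanged. Let $v^s_\beta$ be the final value of $t$.

**Coherence and boundedness.** The set $v^s_\beta$ is either empty or equal to $\bar v^s_\gamma$ for some $\gamma\to_s\beta$. By induction, the family is coherent, and the increasing enumeration of $\bar v^s_\beta$ is a $\to_s$-path. Lemma 4.1 gives boundedness.

**Covering.** Say that a statement holds *for large $s$* if it holds for all $s$ containing some fixed finite set. We prove by induction on $\beta$ that each $\alpha<\beta$ belongs to $v^s_\beta$ for large $s$.

First we show, by an inner induction on $\gamma\in c_\beta$, that $\gamma$ is accepted in the scan for $\beta$ for large $s$. Certainly $\gamma$ is a candidate for large $s$. Consider the value of $t$ when $\gamma$ is reached.

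* If $\gamma=\min c_\beta$, then $t=\emptyset$.
* Suppose $\gamma$ has an immediate predecessor $\gamma'$ in $c_\beta$. For large $s$, $\gamma'$ is accepted, so $t=\bar v^s_{\gamma'}$. By the outer induction, $\gamma'\in v^s_\gamma$ for large $s$. Coherence then gives $t\subseteq\bar v^s_\gamma$.
* Suppose $\gamma$ is a limit point of $c_\beta$. Then $c_\gamma=c_\beta\cap\gamma$, so the part of the scan for $\beta$ below $\gamma$ is exactly the scan for $\gamma$. Hence $t=v^s_\gamma$.

In each case $\gamma$ is accepted for large $s$. Since $t$ only grows, $\bar v^s_\gamma\subseteq v^s_\beta$ for large $s$.

Given $\alpha<\beta$, choose $\gamma\in c_\beta$ with $\gamma\ge\alpha$. For large $s$ we have $\alpha\in\bar v^s_\gamma\subseteq v^s_\beta$. This completes the induction.

Now let $\langle X_k:k<\lambda\rangle$ witness that $D$ is regular, and put $s(\xi)=\{k:\xi\in X_k\}$. For each finite $s_0\subseteq\lambda$, the set $\{\xi:s_0\subseteq s(\xi)\}$ is in $D$. So the sets $v^{s(\xi)}_\beta$ form a bounded $D$-system on $\lambda^+$. ∎

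## 5. Failure: proof of Theorem A(1)

### 5.1. Removing the filter

**Lemma 5.1.** *Suppose that $D$ is generated by at most $\lambda$ sets and that there is a $D$-system on $\lambda^+$. Then there are finite sets $F_\beta(s)\subseteq\beta$, for $\beta<\lambda^+$ and $s\in[\lambda]^{<\omega}$, such that:*

* (F1) $\bigcup_sF_\beta(s)=\beta$;
* (F2) *if $\alpha<\beta<\delta$, $\alpha\in F_\delta(s)$ and $\beta\in F_\delta(t)$, then $\alpha\in F_\beta(s\cup t)$.*

*Proof.* Let $\{A_k:k<\lambda\}$ generate $D$. Put $A_s=\bigcap_{k\in s}A_k$, which is nonempty, and
$$F_\beta(s)=\bigcap_{\xi\in A_s}v^\xi_\beta .$$
Covering gives (F1). In (F2), each $\xi\in A_{s\cup t}$ satisfies $\alpha,\beta\in v^\xi_\delta$, so $\alpha\in v^\xi_\beta$ by coherence. ∎

We will force that no such family $F$ exists.

### 5.2. The forcing

We use a version of Mitchell's forcing [10]. Let $\kappa>\lambda$ be Mahlo. For $\gamma\le\kappa$, let $\mathbb A_\gamma$ be the Cohen poset of finite partial functions from $\gamma$ to $\omega$.

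Let $\Gamma$ be the set of successor cardinals in $(\lambda,\kappa)$. For $\gamma\in\Gamma$, let $T_\gamma$ be the set of nice $\mathbb A_\gamma$-names for subsets of $\lambda\times\gamma$ that the empty condition forces to be functions of size less than $\lambda$. Then $|T_\gamma|\le2^\gamma$. We tacitly replace names by equivalent nice names.

Let $\mathbb T$ be the set of $q\in\prod_{\gamma\in\Gamma}T_\gamma$ whose *support* $\{\gamma:q(\gamma)\neq\emptyset\}$ has size less than $\lambda$. Put
$$q'\le^*q\iff\ \Vdash_{\mathbb A_\gamma}q'(\gamma)\supseteq q(\gamma)\ \text{ for all }\gamma\in\Gamma .$$
Cohen forcing preserves the regularity of $\lambda$. So, by taking names for unions, every $\le^*$-decreasing sequence of length less than $\lambda$ has a lower bound.

The forcing $\mathbb M$ consists of the pairs $(p,q)$ with $p\in\mathbb A_\kappa$ and $q\in\mathbb T$, ordered by
$$(p',q')\le(p,q)\iff p'\supseteq p\ \text{ and }\ p'{\restriction}\gamma\Vdash q'(\gamma)\supseteq q(\gamma)\ \text{ for all }\gamma\in\Gamma .$$
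Let $\mathbb M_\delta$ be the set of conditions $(p,q)$ for which the domain of $p$ and the support of $q$ are contained in $\delta$. We record two standard facts.

**(M1)** *If $(p',q')\le(p,q)$, then there is $q''\le^*q$ such that $(p',q'')\le(p',q')$.*

Let $q''(\gamma)$ name $q'(\gamma)$ if $p'{\restriction}\gamma$ is in the generic filter, and $q(\gamma)$ otherwise.

**(M2)** *Let $\delta\in(\lambda,\kappa]$ be inaccessible, and let $(p_\alpha,q_\alpha)\in\mathbb M$ for $\alpha$ in a set of size $\delta$. There are a set $H$ of $\delta$ many indices and $r\in\mathbb A_\kappa$ such that:*

* *the $p_\alpha$ ($\alpha\in H$) extend $r$, and the sets $\operatorname{dom}p_\alpha\setminus\operatorname{dom}r$ are pairwise disjoint;*
* *for each $\gamma\in\Gamma\cap\delta$, the nonempty names among the $q_\alpha(\gamma)$ ($\alpha\in H$) are equal.*

Apply the $\Delta$-system lemma to the domains of the $p_\alpha$, and to the supports of the $q_\alpha$ intersected with $\delta$. By inaccessibility there are fewer than $\delta$ possible restrictions to the two roots, so we can make these restrictions constant.

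By (M1), the identity is a projection from the product $\mathbb A_\kappa\times(\mathbb T,\le^*)$ onto $\mathbb M$. This product is a ${<}\lambda$-closed forcing followed by Cohen forcing. So $\mathbb M$ preserves cardinals and cofinalities $\le\lambda$.

By (M2) with $\delta=\kappa$, $\mathbb M$ has the $\kappa$-chain condition. By density, each coordinate $\gamma\in\Gamma$ adds a map from a subset of $\lambda$ onto $\gamma$. Since $|\mathbb M|=\kappa$, the extension satisfies $\kappa=\lambda^+=2^\lambda$.

### 5.3. The main argument

**Proposition 5.2.** *$\mathbb M$ forces that no family of finite sets $F_\beta(s)\subseteq\beta$ satisfies (F1) and (F2).*

The idea is to let a Cohen coordinate above $\delta$ choose among infinitely many possible members of $F_\delta(s)$. By (F2), the chosen member must lie in a finite set that is determined below $\delta$.

*Proof.* Suppose that $(p_*,q_*)$ forces that $\dot F$ is such a family. We may assume that every condition forces each $\dot F_\beta(s)$ to be a finite subset of $\beta$.

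**Step 1: reflection.** For each $\beta<\kappa$ and each $s$, fix a maximal antichain of conditions deciding $\dot F_\beta(s)$. Each antichain has size less than $\kappa$. Since $\kappa$ is Mahlo, there is an inaccessible $\delta\in(\lambda,\kappa)$ such that all the antichains for $\beta<\delta$ are contained in $\mathbb M_\delta$. This has the following consequence.

> $(*)$ If $\beta<\delta$, $s\in[\lambda]^{<\omega}$ and $m\in\mathbb M$, then some $m'\le m$ decides $\dot F_\beta(s)$ and agrees with $m$ at all coordinates $\ge\delta$.

Indeed, let $m''$ be a common extension of $m$ and a member $a$ of the antichain. Let $m'$ agree with $m''$ below $\delta$ and with $m$ from $\delta$ on. Then $m'\le m$, and $m'\le a$ because $a\in\mathbb M_\delta$.

**Step 2: splitting.** Say that $q$ *splits* $p$ if there are

* a set $s\in[\lambda]^{<\omega}$ and distinct ordinals $\alpha_n<\delta$ ($n<\omega$),
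* conditions $p_n\supseteq r\supseteq p$ in $\mathbb A_\kappa$, with the sets $\operatorname{dom}p_n\setminus\operatorname{dom}r$ pairwise disjoint, and
* a coordinate $b\in[\delta,\kappa)$ outside every $\operatorname{dom}p_n$,

such that for all $n$,
$$\bigl(p_n\cup\{(b,n)\},\,q\bigr)\Vdash\alpha_n\in\dot F_\delta(s). \tag{5.1}$$
If $q$ splits $p$, then so does every $q'\le^*q$, with the same witnesses.

*Claim. For all $p\supseteq p_*$ and $q\le^*q_*$, some $q'\le^*q$ splits $p$.*

For each $\alpha<\delta$, use (F1) and (M1) to choose $p^\alpha\supseteq p$, $q^\alpha\le^*q$ and $s^\alpha$ such that
$$(p^\alpha,q^\alpha)\Vdash\alpha\in\dot F_\delta(s^\alpha).$$
Since $\delta>\lambda$ is regular, $s^\alpha$ has the same value $s$ for $\delta$ many $\alpha$. Apply (M2) to these conditions, obtaining $H$ and $r$. Necessarily $r\supseteq p$. Choose distinct $\alpha_n\in H$, and write $p_n=p^{\alpha_n}$ and $q_n=q^{\alpha_n}$. Choose $b\in[\delta,\delta^+)$ outside the countable set $\bigcup_n\operatorname{dom}p_n$.

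Define $q'(\gamma)$ as follows. It is the empty name if all the $q_n(\gamma)$ are empty. Otherwise there are two cases.

* If $\gamma<\delta$, let $q'(\gamma)$ be the common nonempty value among the $q_n(\gamma)$.
* If $\gamma\ge\delta$, then $\gamma\ge\delta^+>b$, because $\gamma$ is a successor cardinal. So the conditions $\{(b,n)\}$, for $n<\omega$, form a maximal antichain in $\mathbb A_\gamma$. Choose $q'(\gamma)$ so that $\{(b,n)\}\Vdash q'(\gamma)=q_n(\gamma)$ for every $n$.

The support of $q'$ has size less than $\lambda$, since $\lambda$ is regular and uncountable. As each $q_n\le^*q$, we have $q'\le^*q$. Also
$$\bigl(p_n\cup\{(b,n)\},\,q'\bigr)\le(p_n,q_n).$$
This proves the claim.

**Step 3: closing off.** We find a countable $Y\subseteq\kappa$ containing $\operatorname{dom}p_*$, and $q^*\le^*q_*$, with the following property.

> Every $p\supseteq p_*$ with domain contained in $Y$ is split by $q^*$, with witnesses such that $b\in Y$ and all $\operatorname{dom}p_n\subseteq Y$.

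Start with $Y_0=\operatorname{dom}p_*$ and $q_*$. At stage $k$, apply the claim successively to the countably many $p\supseteq p_*$ with domain contained in $Y_k$, and take a $\le^*$-lower bound. Form $Y_{k+1}$ by adding to $Y_k$ the coordinates $b$ and the domains of the $p_n$ just used. Finally let $Y=\bigcup_kY_k$, and let $q^*$ be a lower bound for all the stages.

Fix witnesses for each such $p$. Altogether they involve countably many ordinals $\alpha_n<\delta$. Choose $\beta<\delta$ above all of them.

**Step 4: the contradiction.** By (F1), there are $(\bar p,\bar q)\le(p_*,q^*)$ and $t\in[\lambda]^{<\omega}$ such that
$$(\bar p,\bar q)\Vdash\beta\in\dot F_\delta(t).$$
Let $s,r,b,\alpha_n,p_n$ be the witnesses fixed for $p=\bar p{\restriction}Y$.

Since $r\supseteq\bar p{\restriction}Y$ and $\operatorname{dom}r\subseteq Y$, the union $\bar p\cup r$ is a function. Its domain omits $b$, because $b\in Y\setminus\operatorname{dom}r$.

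By $(*)$, there are $(p',q')\le(\bar p\cup r,\bar q)$ and a finite set $S$ such that
$$b\notin\operatorname{dom}p'\qquad\text{and}\qquad(p',q')\Vdash\dot F_\beta(s\cup t)=S .$$
For all but finitely many $n$, we have $\alpha_n\notin S$, and $\operatorname{dom}p_n\setminus\operatorname{dom}r$ is disjoint from $\operatorname{dom}p'$. Fix such an $n$. Then
$$m=\bigl(p'\cup p_n\cup\{(b,n)\},\,q'\bigr)$$
is a condition. It extends $(p',q')$, and hence $(\bar p,\bar q)$ and $(p_*,q^*)$. Its first coordinate contains $p_n\cup\{(b,n)\}$, so it also extends $(p_n\cup\{(b,n)\},q^*)$.

By (5.1), $m$ therefore forces
$$\alpha_n\in\dot F_\delta(s),\qquad\beta\in\dot F_\delta(t),\qquad\alpha_n\notin\dot F_\beta(s\cup t).$$
Since $\alpha_n<\beta<\delta$, this contradicts (F2). ∎

### 5.4. The non-isomorphic reduced powers

Work in the extension, where $2^\lambda=\lambda^+$. Let $M$ be the set of nonempty finite sequences of ordinals below $\lambda^+$, with two relations:

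* $x\lhd y$ means that $x$ is a proper initial segment of $y$;
* $x\sim y$ means that $x$ and $y$ have the same last entry.

Let $N\equiv M$ be $\lambda^+$-saturated and of size $\lambda^+$.

**Proposition 5.3.** *If $D$ is a filter on $\lambda$ and $M^\lambda/D\cong N^\lambda/D$, then there is a $D$-system on $\lambda^+$.*

*Proof.* Consider the following property of a structure.

> (P) For every sequence $\langle b_\beta:\beta<\lambda^+\rangle$ there is a $\lhd$-increasing sequence $\langle t_\beta:\beta<\lambda^+\rangle$ with $t_\beta\sim b_\beta$ for all $\beta$.

In $M$, and hence in $N$, every finite chain has a strict upper bound in each $\sim$-class. By saturation and recursion, $N$ has (P). Applying (P) in each coordinate shows that $N^\lambda/D$ has (P). So $M^\lambda/D$ has (P).

Apply this with $b_\beta$ the class of the constant function with value $\langle\beta\rangle$. Choose representatives $t_\beta:\lambda\to M$ such that $t_\beta(\xi)$ ends in $\beta$ for every $\xi$.

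Each $t_\beta$ mentions at most $\lambda$ ordinals. So there is an increasing sequence $\langle\beta_\eta:\eta<\lambda^+\rangle$ such that, whenever $\eta<\zeta$, all entries of all the sequences $t_{\beta_\eta}(\xi)$ are below $\beta_\zeta$. Put
$$v^\xi_\eta=\{\zeta<\lambda^+: t_{\beta_\zeta}(\xi)\lhd t_{\beta_\eta}(\xi)\}.$$
By the choice of the $\beta_\eta$, this is a subset of $\eta$. It is finite, since distinct $\zeta$ give distinct initial segments. Covering holds because the classes of the $t_\beta$ are $\lhd$-increasing.

For coherence, let $\zeta\in v^\xi_\eta$. Transitivity gives $v^\xi_\zeta\subseteq v^\xi_\eta\cap\zeta$. Conversely, let $\zeta'\in v^\xi_\eta\cap\zeta$. Then $t_{\beta_{\zeta'}}(\xi)$ and $t_{\beta_\zeta}(\xi)$ are distinct initial segments of one sequence, so they are comparable. Since $v^\xi_{\zeta'}\subseteq\zeta'$, we have $\zeta\notin v^\xi_{\zeta'}$. Hence $\zeta'\in v^\xi_\zeta$. ∎

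Lemma 5.1 and Propositions 5.2 and 5.3 prove Theorem A(1). ∎

By Theorem B(1) and (K1), the same two models have isomorphic reduced powers by every doubly regular filter. So in this extension the isomorphism theorem at $\lambda$ depends on which regular filter is used.

## 6. Ultrafilters: proof of Theorem C

**The complete factor.** Let $\kappa=\lambda$ if $\lambda$ is measurable. Otherwise let $\kappa\le\lambda$ be strongly compact. In both cases $X=[\lambda]^{<\kappa}$ carries a fine $\kappa$-complete ultrafilter $E$. Also $|X|=\lambda$; in the second case this is Solovay's theorem [12].

By fineness, the functions $x\mapsto A\cap x$, for $A\subseteq\lambda$, are pairwise different modulo $E$. So $(\lambda,<)^X/E$ is a well-order of size $2^\lambda$.

Assume $2^\lambda\ge\lambda^{++}$. For each $\theta\in\{\lambda^+,\lambda^{++}\}$, this well-order has an initial segment of type $\theta$, possibly the whole order. Hence there is $g_\theta:X\to(\lambda+1)\setminus\{0\}$ such that $\prod_xg_\theta(x)/E$ has order type $\theta$.

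**The models.** Let $T$ be the theory of a disjoint union of infinitely many mutually incomparable dense linear orders without endpoints. Call these orders the *components*. The theory $T$ is $\aleph_0$-categorical and has no finite models, so it is complete.

Let $M$ be the countable model of $T$. Let $N$ be the model whose components are the lexicographic orders $L_\gamma=\gamma\times\mathbb Q$, for $0<\gamma\le\lambda$. Then $M\equiv N$ and $|N|=\lambda$. The component $\prod_xL_{g_\theta(x)}/E$ of $N^X/E$ has cofinality $\theta$.

**The product.** Let $D_0$ be any regular ultrafilter on $\lambda$. Define $D=E\times D_0$ on $X\times\lambda$ by
$$A\in D\iff\bigl\{\eta<\lambda:\{x:(x,\eta)\in A\}\in E\bigr\}\in D_0 .$$
The index set has size $\lambda$. A family witnessing the regularity of $D_0$ pulls back to one for $D$, so $D$ is regular. Moreover,
$$N^{X\times\lambda}/D\cong(N^X/E)^\lambda/D_0 .$$

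A linear order of cofinality greater than $\lambda$ is cofinal in its $D_0$-ultrapower. So $N^{X\times\lambda}/D$ has a component of cofinality $\lambda^+$ and a component of cofinality $\lambda^{++}$. On the other hand, every component of $M^{X\times\lambda}/D$ is isomorphic to $\mathbb Q^{X\times\lambda}/D$. The two ultrapowers are therefore not isomorphic, and $\mathrm{CK}(\lambda)$ fails.

Conversely, if $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$, then $\mathrm{CK}(\lambda)$ holds by (K1) and (K2). ∎

## References

1. C. C. Chang and H. J. Keisler, *Model Theory*, North-Holland, 1973.
2. M. Golshani and S. Shelah, *The Keisler–Shelah isomorphism theorem and the continuum hypothesis*, arXiv:2108.03977.
3. T. Ishiu and Y. Yoshinobu, *Directive trees and games on posets*, Proc. Amer. Math. Soc. 130 (2002).
4. R. B. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972).
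5. J. Kennedy and S. Shelah, *On regular reduced products*, J. Symbolic Logic 67 (2002); arXiv:math/0105135.
6. J. Kennedy and S. Shelah, *More on regular reduced products*, J. Symbolic Logic 69 (2004); arXiv:math/0504200.
7. J. Kennedy, S. Shelah and J. Väänänen, *Regular ultrafilters and finite square principles*, J. Symbolic Logic 73 (2008), 817–823.
8. J. Kennedy, S. Shelah and J. Väänänen, *Regular ultrapowers at regular cardinals*, Notre Dame J. Formal Logic 56 (2015). Cited as in arXiv:1307.6396.
9. M. Malliaris and S. Shelah, *Constructing regular ultrafilters from a model-theoretic point of view*, arXiv:1204.1481.
10. W. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972).
11. S. Shelah, *Vive la différence I: Nonisomorphism of ultrapowers of countable models*, arXiv:math/9201245.
12. R. M. Solovay, *Strongly compact cardinals and the GCH*, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974.
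13. S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007.
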